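\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title[Energy transmission at all amplitudes]{The harmonically driven sine-Gordon and sinh-Gordon equations on the half line: energy transmission at all amplitudes}
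\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sine-Gordon equation $u_{tt}-u_{xx}+\sin u=0$ on the half-line $x\ge0$, driven at $x=0$ by the signal $A\sin\Omega t$. If $\Omega$ lies in the gap of the linear spectrum, then the linearized problem has bounded energy, and numerical and formal studies of the nonlinear problem place the onset of energy transmission at a positive amplitude. We prove that no such threshold survives on an infinite time interval: for every $A\neq0$, every $\Omega>0$, and all initial data of finite energy, the energy located beyond any fixed point is unbounded. This holds for Dirichlet, Neumann, and Robin forcing. For the sinh-Gordon equation with Dirichlet forcing we show that the energy grows linearly, at a rate bounded below independently of the initial data.
\end{abstract}

\maketitle

\section{Introduction}

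For an integrable equation on the whole line, the Lax pair turns the evolution of decaying data into a linear evolution of spectral data \cite{AKNS,FT}. On a half-line, the time part of the Lax pair contains boundary values that are not prescribed. In the Unified Transform Method of Fokas \cite{F97}, these values are tied to the given data by the \emph{global relation}. For the sine-Gordon equation with decaying boundary values, this leads to Riemann--Hilbert (RH) representations of solutions and to their long-time asymptotics \cite{FI92,HL18}. Much less is known when the boundary signal is periodic in time. This case appears in Deift's list of open problems \cite{D08}; see \cite{LF15} for exact and perturbative results on the nonlinear Schr\"odinger equation, and \cite{AK26} for a recent discussion of the scope of the method.

A basic question about a periodically driven medium is whether the signal enters it. For the linear equation $u_{tt}-u_{xx}+u=0$ with $u(0,t)=A\sin\Omega t$ and $0<\Omega<1$, it does not. Every solution differs from the evanescent wave $A\eul^{-\sqrt{1-\Omega^2}\,x}\sin\Omega t$ by a solution with conserved energy, so its energy is bounded.

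The sine-Gordon (sG) equation
\begin{equation}\label{sG}
u_{tt}-u_{xx}+\sin u=0,
\end{equation}
which models chains of pendula and long Josephson junctions, behaves differently. Caputo, Leon, and Spire \cite{CLS01} and Geniet and Leon \cite{GL02,GL03} found that a signal with frequency in the gap generates kinks and breathers once its amplitude is large enough. This effect is called \emph{nonlinear supratransmission}. Its threshold $A=4\arccos\Omega$ is the maximal amplitude of the breather
\begin{equation}\label{breather}
u=4\arctan\left(\frac{\sqrt{1-\Omega^2}}{\Omega}\,\frac{\sin\Omega t}{\cosh\big(\sqrt{1-\Omega^2}\,(x+x_0)\big)}\right),
\end{equation}
and below the threshold the response is described by the tail of \eqref{breather}, see \cite{L03}.

This description is approximate, since \eqref{breather} is not harmonic at $x=0$. One expects some energy to leak through higher harmonics, as in the decay of small breathers and internal modes \cite{SK87,SW99}. Perturbation theory cannot decide whether this always happens. It needs small amplitudes and small initial data, the first radiating harmonic has order about $1/\Omega$, and its coefficient has to be shown to be nonzero. We know of no earlier result that excludes a response of bounded energy at arbitrary amplitude. A linear model for such a statement is the complete ionization theorem of \cite{CCLR}. Unbounded solutions of a different quarter-plane problem, for sG in light-cone coordinates, were found in \cite{S12}.

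Equation \eqref{sG} is the compatibility condition of the Lax pair (see \cite{FT})
\begin{equation}\label{Lax}
Y_x=UY,\qquad Y_t=VY,
\end{equation}
where
\begin{equation}\label{UV}
U=\frac{\ii}{4}\Big(z\,n_+-\frac{n_-}{z}+u_t\sigma_2\Big),\quad
V=\frac{\ii}{4}\Big(z\,n_++\frac{n_-}{z}+u_x\sigma_2\Big),\quad
n_\pm=\eul^{\mp\ii u\sigma_2/2}\sigma_3 .
\end{equation}
Indeed, $U_t-V_x+[U,V]=\frac{\ii}{4}(u_{tt}-u_{xx}+\sin u)\sigma_2$. Replacing $u$ by $\ii u$ gives a Lax pair for the sinh-Gordon (shG) equation
\begin{equation}\label{shG}
u_{tt}-u_{xx}+\sinh u=0 .
\end{equation}

Put $G(u)=1-\cos u$ for \eqref{sG} and $G(u)=\cosh u-1$ for \eqref{shG}, and let
\[
E_L(t)=\int_L^\infty\Big(\frac{u_t^2+u_x^2}{2}+G(u)\Big)\dd x,\qquad E(t)=E_0(t).
\]
By a solution we mean a real solution of finite energy: $u-2\pi j\in C([0,\infty);H^1(0,\infty))$ and $u_t\in C([0,\infty);L^2(0,\infty))$, where $j\in\mathbb Z$, and $j=0$ for \eqref{shG}. We consider three problems in the domain $x>0$, $t>0$:
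\begin{align*}
&\text{Problem I:}&&\text{equation \eqref{sG} with}&&u(0,t)=A\sin\Omega t;\\
&\text{Problem II:}&&\text{equation \eqref{sG} with}&&u_x(0,t)-\alpha u(0,t)=A\sin\Omega t,\quad \alpha\in\R;\\
&\text{Problem III:}&&\text{equation \eqref{shG} with}&&u(0,t)=A\sin\Omega t.
\end{align*}
Is there any choice of the amplitude, the frequency, and the initial data for which the medium takes up only a bounded amount of energy?

We show that there is none. Let $A\ne0$ and $\Omega>0$ be arbitrary. Then \emph{every solution of Problem I or Problem II satisfies}
\begin{equation}\label{main1}
\limsup_{t\to\infty}E_L(t)=\infty\qquad\text{for every } L\ge0 .
\end{equation}
\emph{For Problem III there are positive constants $c$, $C$, $t_0$, depending only on $A$ and $\Omega$, such that every solution satisfies}
\begin{equation}\label{main2}
ct-E(0)\le E(t)\le Ct+3E(0),\qquad t\ge t_0 .
\end{equation}
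The signal may also be switched on gradually. In Problems I and III it may be replaced by any nonconstant trigonometric polynomial, or by any periodic Lipschitz function that is not real analytic.

For the sG equation we do not obtain a rate of growth, and we do not prove that $E(t)$ tends to infinity along all times. Also, \eqref{main1} does not conflict with the sharp increase of the transmitted energy observed in \cite{GL02} on finite time intervals.

The paper is organized as follows.

In Section \ref{sec:2}, we introduce the Jost solution and estimate it in terms of the energy.

In Section \ref{sec:3}, we use the global relation to transfer these estimates to the $t$-equation at $x=0$.

In Section \ref{sec:4}, we consider boundary values that are reflectionless at $z=0$ and $z=\infty$. They are recovered from an RH problem on two circles and therefore extend to meromorphic functions of $t$ of finite order. The continuation argument is that of Segal and Wilson \cite{SW85}.

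In Section \ref{sec:5}, we prove \eqref{main1}. We show that if the energy is bounded, then all long-time limits of the boundary values are reflectionless. This is a non-self-adjoint analogue of the theorems of Breimesser and Pearson \cite{BP00} and Remling \cite{R11}.

In Section \ref{sec:6}, we prove \eqref{main2}. Here sublinear growth of the energy already produces a reflectionless lim. This is in the spirit of Kotani's theorem \cite{K84}, but we obtain it directly from an inequality between positive kernels.

\begin{notations*}
The Pauli matrices are $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&-\ii\\\ii&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and $e_1,e_2$ is the standard basis of $\C^2$. We write $\dagger$ for the Hermitian conjugate and $\|\cdot\|$ for the operator norm. For $v\in\C^2$ we put $v^\perp=(-\bar v_2,\bar v_1)^T$, so that $\det(v,v^\perp)=|v|^2$. Further, $\C^+=\{\Im z>0\}$ and
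\[
k=\frac14\Big(z-\frac1z\Big),\qquad \omega=\frac14\Big(z+\frac1z\Big).
\]
The boundary values of a solution are denoted by $g(t)=u(0,t)$ and $h(t)=u_x(0,t)$.
\end{notations*}

\section{Eigenfunctions and Spectral Functions}\label{sec:2}

\subsection{Boundary values}
Since
\begin{equation}\label{transport}
(\partial_t\mp\partial_x)(u_t\pm u_x)=-G'(u)
\end{equation}
has a continuous right-hand side, $u_t$ and $u_x$ have traces in $L^2_{loc}$ on every vertical line, and these traces depend continuously on $x\ge0$. The conservation laws of energy and momentum read
\begin{equation}\label{cons}
E'=-g'h,\qquad \frac{\dd}{\dd t}\int_0^\infty u_tu_x\,\dd x=G(g)-\frac{g'^2+h^2}{2}.
\end{equation}
The momentum is bounded by the energy, and thus
\begin{equation}\label{trace}
\int_s^t(g'^2+h^2)\,\dd\tau\le 2E(s)+2E(t)+2\int_s^tG(g)\,\dd\tau .
\end{equation}
Combining $E'\le g'^2+h^2/4$ with \eqref{trace}, we get, for bounded Lipschitz $g$,
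\begin{equation}\label{upper}
E(t)\le 3E(0)+Ct,
\end{equation}
where $C$ depends on $g$ only. Existence and uniqueness of global solutions for compatible data follow in the usual way from d'Alembert's formula and, for \eqref{shG}, from \eqref{upper}.

\begin{remark}\label{rem:cut}
On a fixed time interval $[s,t]$ we may assume that $u-2\pi j$ vanishes for large $x$, at the cost of increasing $E$ by at most $1$. To see this, cut off the Cauchy data at time $s$ beyond a large $x=X$. By finite speed of propagation, the solution is unchanged for $x<X-(t-s)$. The energy in the remaining region tends to zero as $X\to\infty$, uniformly on $[s,t]$.
\end{remark}

\subsection{The Jost solution}
The equations \eqref{Lax} are compatible for solutions of finite energy. Indeed, a mollified solution satisfies the equation in $x>0$ up to a locally uniformly small error, and transfer matrices along the sides of a rectangle depend continuously on the coefficients in $L^1$. The continuity of the traces allows one side to lie on $x=0$.

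Let $u$ vanish for large $x$. We define the Jost solution $Y=\psi\,\eul^{\ii(kx+\omega t)}$ of \eqref{Lax} by requiring that $\psi(x,t,z)=e_1$ for large $x$. It is analytic in $z\in\C\setminus\{0\}$.

The Lax pair has two singular points, and each needs its own gauge (cf.\ the treatment of the short pulse equation in \cite{KS26}). Let $R=\eul^{-\ii u\sigma_2/4}$, so that $n_\pm=R^{\pm1}\sigma_3R^{\mp1}$, and put
\[
R^{\mp1}\psi=\begin{pmatrix}a_\pm\\ b_\pm\end{pmatrix},\qquad m_\pm=\frac{b_\pm}{a_\pm}.
\]
The function $R^{-1}Y$ solves \eqref{Lax} with the coefficients
\begin{equation}\label{gauge}
\begin{gathered}
\tilde U=\ii k\sigma_3+\frac{\ii}{4}\Big(p\,\sigma_2+\frac{Z}{z}\Big),\qquad
\tilde V=\ii\omega\sigma_3+\frac{\ii}{4}\Big(p\,\sigma_2-\frac{Z}{z}\Big),\\
p=u_t+u_x,\qquad Z=(1-\cos u)\sigma_3+\sin u\,\sigma_1 .
\end{gathered}
\end{equation}
Consequently, wherever $a_+\neq0$,
\begin{subequations}\label{Ric}
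\begin{align}
\partial_xm_+&=\tilde U_{21}-2\tilde U_{11}m_+-\tilde U_{12}m_+^2,&
\partial_x\log a_+&=\tilde U_{11}-\ii k+\tilde U_{12}m_+,\label{Ric-x}\\
\partial_tm_+&=\tilde V_{21}-2\tilde V_{11}m_+-\tilde V_{12}m_+^2,&
\partial_t\log a_+&=\tilde V_{11}-\ii\omega+\tilde V_{12}m_+.\label{Ric-t}
\end{align}
\end{subequations}
For the shG equation, $u$ is replaced by $\ii u$ in all these formulas.

\subsection{The sine-Gordon case}
Here $n_\pm$ are Hermitian matrices of norm $1$. Hence, for $z\in\C^+$, the Hermitian parts of $U$ and $V$ have norm at most $\Im k$. For real $z$ they vanish.

\begin{lemma}\label{lem:jost}
We have $|\psi(0,t,z)|\le1$ for $z\in\C^+$. Moreover, $|\psi(0,t,\ii y)|\ge\frac12$ for $y\ge 20\max\{E(t),1\}$.
\end{lemma}

\begin{proof}
The bound on the Hermitian part of $U$ gives $\partial_x|\psi|^2\ge0$, which proves the first claim.

Let $z=\ii y$ and $E=E(t)$. Then $-2\tilde U_{11}=\frac12(y+y^{-1}\cos u)\ge y/4$. The function $f=|\tilde U_{12}|+|\tilde U_{21}|$ is at most $\frac12(|p|+|\sin u|)$, so $\|f\|_{L^2}^2\le2E$. We integrate \eqref{Ric-x} from $x=+\infty$. As long as $|m_+|\le1$,
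\[
|m_+(x)|\le\int_x^\infty\eul^{-y(x'-x)/4}f(x')\,\dd x'\le2\sqrt{E/y}<1 .
\]
Hence this inequality holds for all $x\ge0$, and Young's inequality gives $\|m_+\|_{L^2}\le4\|f\|_{L^2}/y$. The second equation in \eqref{Ric-x} now yields $|\log a_+|\le E/(4y)+8E/y<\log2$.
\end{proof}

\subsection{The sinh-Gordon case}
Now $R=\eul^{u\sigma_2/4}$ is Hermitian, $R\sigma_3R=\sigma_3$, and the matrices $Q_\pm=\sigma_3n_\pm=R^{\mp2}$ are positive. From \eqref{UV},
\begin{equation}\label{Jform}
\partial_x(Y^\dagger\sigma_3Y)=-\frac{\Im z}{2}\,Y^\dagger\Big(Q_++\frac{Q_-}{|z|^2}\Big)Y,\qquad
\partial_t(Y^\dagger\sigma_3Y)=-\frac{\Im z}{2}\,Y^\dagger\Big(Q_+-\frac{Q_-}{|z|^2}\Big)Y .
\end{equation}
Let $z\in\C^+$. The first identity shows that $\psi^\dagger\sigma_3\psi=|a_\pm|^2-|b_\pm|^2$ is positive. Thus $m_\pm$ are analytic in $\C^+$ and $|m_\pm|<1$. Introduce
\[
N=\log(\psi^\dagger\sigma_3\psi),\qquad \kappa_\pm=\frac{|m_\pm|^2}{1-|m_\pm|^2}.
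\]
Since $\psi^\dagger Q_\pm\psi=|a_\pm|^2+|b_\pm|^2$, the identities \eqref{Jform} become
\begin{equation}\label{N}
N_x=-\Im z\,\big(\kappa_++|z|^{-2}\kappa_-\big),\qquad N_t=-\Im z\,\big(\kappa_+-|z|^{-2}\kappa_-\big).
\end{equation}
Below, $C_z$ denotes constants that are locally bounded in $z\in\C^+$ and do not depend on the solution.

\begin{lemma}\label{lem:N}
We have $0\le N(0,t,z)\le C_zE(t)$.
\end{lemma}

\begin{proof}
The first equation in \eqref{N} gives $N(0,t,z)\ge\Im z\,\|m_+\|_{L^2}^2$. On the other hand, $N\le2\log|a_+|$. In \eqref{Ric-x} we use $|m_+|<1$ and $|\sinh u|\le G(u)+\sqrt{2G(u)}$, and obtain
\[
N(0,t,z)\le C_z\big(E+\sqrt E\,\|m_+\|_{L^2}\big).
\]
The two inequalities imply the claim.
\end{proof}

\section{Global relations}\label{sec:3}

Let $T(t,s,z)$ be the transfer matrix of the $t$-equation at $x=0$, with $T(s,s,z)=I$. It depends only on $(g,h)$, it is analytic in $z\neq0$, and $\det T=1$. In particular, $\|T^{-1}\|=\|T\|$. Note also that
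\begin{equation}\label{sym}
V(-z)=\sigma_2V(z)\sigma_2,\qquad V(1/z;g,h)=V(z;-g,h).
\end{equation}
The global relation says that the Jost solution solves the $t$-equation:
\begin{equation}\label{GR}
T(t,s,z)\,\psi(0,s,z)=\eul^{\ii\omega(t-s)}\psi(0,t,z).
\end{equation}

\subsection{The sine-Gordon case}
Here $T(t,s,\bar z)=\sigma_2\overline{T(t,s,z)}\sigma_2$, and $T\in SU(2)$ for real $z$. Relation \eqref{GR} controls only one solution of the $t$-equation, and $\psi$ can be very small near the eigenvalues of solitons. Averaging in $z$ nevertheless gives a bound for the whole matrix.

\begin{proposition}\label{prop:T}
Let $u$ solve \eqref{sG}, with $E\le\mathcal E$ on $[s,t]$. Then there are constants $C$ and $y_0$, depending on $\mathcal E$ only, such that
\begin{subequations}\label{T-bounds}
\begin{align}
\|T(t,s,z)\|&\le C\,\eul^{|\Im\omega|(t-s)}&&\text{for } |z|\ge4 \text{ and for } 0<|z|\le\tfrac14,\label{T-up}\\
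\|T(t,s,z)\|&\ge\tfrac12\,\eul^{|\Im\omega|(t-s)}&&\text{for } z=\pm\ii y \text{ and } z=\pm\ii/y,\quad y\ge y_0.\label{T-low}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Subtracting $2\pi j$ from $u$ amounts to replacing $z$ by $(-1)^jz$. By Remark \ref{rem:cut}, we may therefore assume that $u=0$ for large $x$ and $E\le\mathcal E+1$. The function $-u(x,s+t-\tau)$ is a solution with the same energy bound, and its transfer matrix is $T(t,s,-1/z)^{-1}$. Hence it suffices to consider $z\in\C^+$ with $|z|\ge4$.

Put $y_0=20(\mathcal E+1)$. Then \eqref{T-low} follows from \eqref{GR} and Lemma \ref{lem:jost}. It remains to bound the subharmonic function
\[
\Lambda(z)=\log\|T(t,s,z)\|-(t-s)\Im\omega .
\]

\textbf{1.} Fix $z_0\in\C^+$ with $|z_0|=3$. Let $y=\Im z_0$ and $\Delta=\{|z-z_0|<y/4\}$. For $z\in\Delta$ we have
\[
y/8\le\Im\omega\le\Im k\le y/2 .
\]
In particular, the Hermitian part $H$ of $V$ satisfies $\|H\|\le y/2$.

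Consider $Y=Y(0,\tau,z)$ as a function of $\tau$, and put $\hat Y=Y^\perp/|Y|^2$. Since $\det(Y,\hat Y)=1$, we have $\hat Y'-V\hat Y=\beta Y$ with a scalar $\beta$. Since $(Y^\perp)'=(V-2H)Y^\perp$, taking the scalar product with $Y$ gives $|\beta|\le y|Y|^{-2}$. Thus $\hat Y-Y\int_s^\tau\beta$ is a second solution, and
\[
\|T(t,s,z)\|\le\frac{|Y(t)|}{|Y(s)|}+\frac{|Y(s)|}{|Y(t)|}+y\,|Y(s)||Y(t)|\int_s^t\frac{\dd\tau}{|Y(\tau)|^2}.
\]
In terms of $X(\tau,z)=-2\log|\psi(0,\tau,z)|\ge0$, this implies
\[
\eul^{\Lambda(z)}\le\eul^{X(s,z)}+\eul^{X(t,z)}+y\int_s^t\eul^{X(\tau,z)-y(t-\tau)/4}\,\dd\tau .
\]
We have $|\partial_\tau X|\le2y$. Splitting the integral at the points $\tau_l=\max\{s,t-l/y\}$, $l\ge0$, we get
\[
\Lambda(z)\le C+X(s,z)+\sup_{l\ge0}\big(X(\tau_l,z)-l/8\big).
\]
Since $(X-b)_+\le X^3/b^2$ for $b>0$, it follows that
\begin{equation}\label{Lambda}
\Lambda(z)\le C+X(s,z)+y^{-3/2}+\sum_{l\ge0}\frac{X(\tau_l,z)^3}{(y^{-3/2}+l/8)^2},\qquad z\in\Delta .
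\end{equation}

\textbf{2.} For each $\tau$, the function $X(\tau,\cdot)$ is nonnegative and superharmonic in $\C^+$, and $X(\tau,\ii y_0)\le2\log2$ by Lemma \ref{lem:jost}. The Green function $\log\big|\frac{z-\bar z_0}{z-z_0}\big|$ is at most $\log9$ on $\partial\Delta$ and at least $cy$ at $\ii y_0$, with $c=c(y_0)>0$. The minimum principle in $\C^+\setminus\overline\Delta$ gives $\inf_\Delta X\le C/y$.

By the weak Harnack inequality (Lemma \ref{lem:harnack}), the mean of $X^3$ over $\Delta$ is then at most $Cy^{-3}$. We average \eqref{Lambda} over $\Delta$ and use $\sum_l(y^{-3/2}+l/8)^{-2}\le Cy^{3/2}$. This yields
\begin{equation}\label{arc}
\Lambda(z_0)\le C(\Im z_0)^{-3/2},\qquad |z_0|=3,\quad z_0\in\C^+ .
\end{equation}

\textbf{3.} In the domain $\{z\in\C^+:|z|>3\}$, the function $\Lambda$ is bounded above, because $\Lambda\le(t-s)\Im(k-\omega)$. It vanishes on the real part of the boundary. The map $z\mapsto z+9/z$ takes this domain onto $\C^+$. It shows that the harmonic measure from any point with $|z|\ge4$ has density at most $C\,\Im z_0$ on the semicircle. The bound \eqref{arc} is integrable against this density, and \eqref{T-up} follows.
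\end{proof}

\subsection{The sinh-Gordon case}
Here we use the global relation in the form of the second equation in \eqref{N}. Integrating it along $x=0$ and applying Lemma \ref{lem:N}, we obtain
\begin{equation}\label{sumrule}
\bigg|\int_0^t\big(|z|^2\kappa_+-\kappa_-\big)(0,\tau,z)\,\dd\tau\bigg|\le C_z\big(E(0)+E(t)\big),\qquad z\in\C^+ .
\end{equation}

\section{The RH problem for reflectionless boundary values}\label{sec:4}

In this section, $g\in H^1_{loc}(\R)$ and $h\in L^2_{loc}(\R)$ are arbitrary complex-valued functions. The matrix $V$ is given by \eqref{UV} with $u=g$ and $u_x=h$, and $T(t,z)=T(t,0,z)$.

\begin{definition}\label{def:refl}
The pair $(g,h)$ is \emph{reflectionless at} $z_0\in\{0,\infty\}$ if there is a matrix function $S(z)$, analytic in a full neighborhood of $z_0$, with $\tr S=0$ and $S^2=I$, such that
\begin{equation}\label{W}
W(t,z)=T(t,z)\,\eul^{-\ii\omega tS(z)}
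\end{equation}
has a removable singularity at $z_0$ for every $t\in\R$. It is \emph{reflectionless} if this holds at both points.
\end{definition}

Let $\M$ be the field of quotients of entire functions of $t$ that are bounded by $C\eul^{C|t|^2}$ for some $C$. We say that a function on $\R$ belongs to $\M$ if it agrees almost everywhere with such a quotient. Hadamard's factorization theorem shows that
\begin{equation}\label{Hadamard}
\text{if $F$ is entire and $\eul^F\in\M$, then $F$ is a polynomial.}
\end{equation}

\subsection{Expansions at the singular points}
Let $(g,h)$ be reflectionless. Near $z=\infty$, put
\[
\cS=WSW^{-1}=TST^{-1}=\cS_0+\frac{\cS_1}{z}+\frac{\cS_2}{z^2}+\dots
\]
Then
\begin{equation}\label{W-eq}
W_tW^{-1}=V-\ii\omega\cS,\qquad \cS_t=[V,\cS],\qquad \cS^2=I .
\end{equation}
By Cauchy's formula, the Laurent coefficients of $W$ and $\cS$ are locally absolutely continuous in $t$, and \eqref{W-eq} can be read coefficient by coefficient.

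The coefficient of $z$ in the first equation gives $\cS_0=n_+$. Since $\partial_tn_+=-\frac\ii4g'[\sigma_2,n_+]$, the constant term of the second equation says that $\cS_1-(g'+h)\sigma_2$ commutes with $n_+$. By the third equation, it also anticommutes with $n_+$. Hence
\begin{equation}\label{S12}
\cS_1=(g'+h)\sigma_2,\qquad \tr(n_+\cS_2)=-\tfrac12\tr\cS_1^2=-(g'+h)^2 .
\end{equation}
The constant term of the first equation now reads $W_tW^{-1}|_{z=\infty}=-\frac\ii4g'\sigma_2$.

Further, $\partial_t(W^{-1}W_z)=W^{-1}(V-\ii\omega\cS)_zW$ and $\tr(\cS\cS_z)=0$. Therefore
\begin{equation}\label{flux}
\partial_t\tr(SW^{-1}W_z)=\tr(\cS V_z)-2\ii\omega_z
=-\frac{\ii}{4z^2}\big((g'+h)^2+2\cos g-2\big)+O(z^{-3}).
\end{equation}
By \eqref{sym}, the same formulas hold at $z=0$ in the variable $1/z$, with $g$ replaced by $-g$. In particular,
\begin{equation}\label{W-values}
W(t,\infty)=\eul^{-\ii(g(t)-g(0))\sigma_2/4},\qquad W(t,0)=\eul^{\ii(g(t)-g(0))\sigma_2/4}.
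\end{equation}

\subsection{Continuation to complex time}
Choose $r>1$ so large that the two functions $S$ of Definition \ref{def:refl} are analytic on the closed discs $|z|\ge r$ and $|z|\le1/r$, respectively. Let $\Gamma$ be the boundary of the annulus $1/r<|z|<r$, and put
\[
\hat W(t,z)=W(t,\infty)^{-1}W(t,z),\qquad \hat T(t,z)=W(t,\infty)^{-1}T(t,z).
\]
These functions solve the following RH problem:
\begin{enumerate}
\item $\hat T$ is analytic in the annulus, and $\hat W$ is analytic in the two discs;
\item $\hat T=\hat WJ$ on $\Gamma$, where $J(t,z)=\eul^{\ii\omega tS(z)}$;
\item $\hat W(t,\infty)=I$.
\end{enumerate}
The jump matrix is entire in $t$, which leads to the following result.

\begin{proposition}\label{prop:mero}
Let $(g,h)$ be reflectionless. Then:
\begin{enumerate}[(i)]
\item $\eul^{\ii g/2}\in\M$ and $h\in\M$;
\item $g'h$ has a primitive in $\M$;
\item if $g$ is a real constant, then $\exp\big(\frac\ii4\int_0^th\big)\in\M$.
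\end{enumerate}
\end{proposition}

\begin{proof}
Decompose the row vectors in $L^2(\Gamma)$ as $H_+\oplus H_-$. Here $H_+$ is the Hardy space of the annulus, and $H_-$ consists of the Hardy functions on the two discs that vanish at $\infty$. Let $P_\pm$ be the corresponding projections.

Write a row of $\hat W$ as $e+w$, where $e$ is a row of $I$ and $w\in H_-$. The jump condition gives $P_-(wJ)=-P_-(eJ)$. Multiplying by $J^{-1}$ and applying $P_-$, we obtain
\begin{equation}\label{Fred}
(1-K(t))w=f(t),\qquad K(t)w=P_-\big(P_+(wJ)J^{-1}\big),\quad f(t)=-P_-\big(P_-(eJ)J^{-1}\big).
\end{equation}
Both $K$ and $f$ are entire in $t$, $K(0)=0$, and $\|f(t)\|\le C\eul^{C|t|}$.

For any $w\in H_-$, the contour in the Cauchy integral for $P_+(wJ)$ can be moved to the circles of radii $2r$ and $1/(2r)$. Hence the $l$-th term of the Laurent series of $P_+(wJ)$ has norm at most $C\eul^{C|t|}2^{-|l|}\|w\|$ in $L^2(\Gamma)$. Thus $K$ is entire with values in the trace class, and its singular values satisfy $s_l(K(t))\le C\eul^{C|t|-cl}$. Consequently (see \cite[Chapter 3]{Sim}),
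\[
|\det(1-K(t))|\le\prod_l\big(1+s_l(K(t))\big)\le C\eul^{C|t|^2}.
\]
A bound of the same form holds after adding to $K$ an operator of rank one and of norm $O(\eul^{C|t|})$.

Let $\lambda(t)$ be a linear functional on $H_-$ that is entire in $t$ and has norm $O(\eul^{C|t|})$. For real $t$ outside the discrete set of zeros of $\det(1-K)$, equation \eqref{Fred} gives
\[
1+\lambda(w)=\frac{\det(1-K+f\otimes\lambda)}{\det(1-K)}.
\]
Hence the Taylor coefficients of $\hat W$ at $0$ and $\infty$ have entries in $\M$. The same holds for $\hat T(t,z)=P_+(\hat WJ)(z)$ at each point $z$ of the annulus.

By \eqref{W-values}, $\hat W(t,0)=\eul^{\ii(g(t)-g(0))\sigma_2/2}$, so $\eul^{\ii g/2}\in\M$. Since $W(t,\infty)$ commutes with $\sigma_2$, formula \eqref{S12} shows that $(g'+h)\sigma_2$ is a Taylor coefficient of $\hat WS\hat W^{-1}$. Thus $g'+h\in\M$, and likewise $h-g'\in\M$. This proves (i).

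Since $W^{-1}W_z=\hat W^{-1}\hat W_z$, formula \eqref{flux} and its counterpart at $0$ show that both functions $(h\pm g')^2+2\cos g$ have primitives in $\M$. Their difference is $4g'h$, which proves (ii).

If $g$ is a real constant, then $\hat T=T$. Let $\ell\neq0$ be a row vector with $\ell\sigma_2=\ell$. Then $\ell n_\pm=\eul^{\mp\ii g/2}\ell\sigma_3$, so at the point $z=\ii\eul^{\ii g/2}$ of the annulus we have $\ell V=\frac\ii4h\,\ell$. Hence $\ell\,T=\exp\big(\frac\ii4\int_0^th\big)\ell$ at this point, and (iii) follows.
\end{proof}

\section{The unboundedness result for Problems I and II}\label{sec:5}

Let $u$ be a solution of \eqref{sG} with bounded energy. No boundary condition is imposed for the moment. The function $g$ is bounded, since $\int_0^\infty|2\sin(u/2)u_x|\,\dd x\le E$. By \eqref{trace}, every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{limits}
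g(t_n+\cdot)\to g_*\ \text{ locally uniformly},\qquad h(t_n+\cdot)\rightharpoonup h_*\ \text{ weakly in }L^2_{loc}(\R),
\end{equation}
with $g_*\in H^1_{loc}(\R)$. Let $T_*(t,z)$ be the transfer matrix of $(g_*,h_*)$. Since $V$ is affine in $h$, the Arzel\`a--Ascoli theorem and the integral form of the $t$-equation give
\begin{equation}\label{T-conv}
T(t_n+t,t_n,z)\to T_*(t,z),\qquad t\in\R,\quad z\ne0 .
\end{equation}

\begin{proposition}\label{prop:limit}
If $\sup_tE(t)<\infty$, then every limit $(g_*,h_*)$ in \eqref{limits} is reflectionless.
\end{proposition}

\begin{proof}
We treat $z=\infty$, using only \eqref{T-bounds}, \eqref{T-conv}, and the reality of $g$ and $h$. By \eqref{sym}, the same argument applied to $(-g,h)$ then covers $z=0$.

Let $D=\{z\in\C^+:|z|>4\}$, and note that $\Im\omega>0$ in $D$. We use the facts about $H^\infty(D)$ and the Smirnov class $N^+(D)$ collected in Lemma \ref{lem:H}.

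\textbf{1.} We first construct a decaying solution. By \eqref{T-up}, there are $r_l\to\infty$ such that $T(0,r_l,z)\eul^{\ii\omega r_l}$ converges locally uniformly in $D$. By \eqref{T-low}, some column $\chi$ of the limit satisfies
\begin{equation}\label{chi-low}
\limsup_{y\to\infty}|\chi(\ii y)|>0 .
\end{equation}
For $t\ge0$ define
\[
\chi_t=T(t,0,z)\,\chi\,\eul^{-\ii\omega t},\qquad M_t=T(t,0,z)\,\eul^{\ii\omega t}.
\]
The vector $\chi_t$ is a column of $\lim_lT(t,r_l,z)\eul^{\ii\omega(r_l-t)}$. Hence, by \eqref{T-up}, both $\chi_t$ and $M_t$ are bounded in $H^\infty(D)$, uniformly in $t$.

Let $\theta$ be the greatest common inner divisor of the two entries of $\chi$. By \eqref{chi-low}, its singular measure has no atom at $\infty$. The inner factor of $\eul^{2\ii\omega t}$ is singular and is carried by $\infty$, so it is coprime to $\theta$. Since
\begin{equation}\label{M-chi}
M_t\chi=\eul^{2\ii\omega t}\chi_t,
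\end{equation}
it follows that $\theta$ divides $\chi_t$. Division by $\theta$ preserves the $H^\infty$ bounds. We may thus assume that the entries of $\chi$ have no common inner factor. In particular, $\chi$ does not vanish in $D$.

\textbf{2.} Passing to a subsequence, we have $M_{t_n}\to M_*$ and $\chi_{t_n}\to\chi_*$, locally uniformly in $D$ and weakly-$*$ on $\partial D$. By \eqref{M-chi}, $M_*\chi=0$. Hence there is an analytic vector $\phi$ such that
\begin{equation}\label{phi}
M_*v=\det(\chi,v)\,\phi,\qquad v\in\C^2 .
\end{equation}
Taking $v=e_1$ and $v=e_2$, we see that the product of $\phi$ with either entry of $\chi$ is bounded. Thus $\phi\in N^+(D)$. Moreover, $\det(\chi_t,M_tv)=\det(\chi,v)$ for all $t$, and so $\det(\chi_*,\phi)=1$.

By \eqref{T-conv}, the limits of $\chi_{t_n+t}$ and $M_{t_n+t}$ are $T_*(t,z)\chi_*\eul^{-\ii\omega t}$ and $T_*(t,z)M_*\eul^{\ii\omega t}$. They are bounded as well. The same reasoning shows that, for every $t\in\R$, the matrix
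\[
\Psi(t,z)=T_*(t,z)\,(\chi_*,\phi)\,\eul^{-\ii\omega t\sigma_3}
\]
has entries in $N^+(D)$ and determinant $1$.

\textbf{3.} For real $z$, the matrix $T(t,0,z)\in SU(2)$ commutes with the antilinear map $v\mapsto v^\perp$. Therefore $M_t\chi^\perp=\chi_t^\perp$ almost everywhere on the real part of $\partial D$. Since $\chi^\perp$ is fixed, this identity passes to the weak-$*$ limit. By \eqref{phi}, it becomes
\[
|\chi|^2\phi=\chi_*^\perp .
\]
Hence the columns of $\Psi(0,z)$ are orthogonal for almost every real $z$ with $|z|>4$.

\textbf{4.} The matrix $S=\Psi(0,z)\sigma_3\Psi(0,z)^{-1}$ belongs to $N^+(D)$. By Step 3, it is Hermitian and has norm $1$ on the real part of $\partial D$, which is an open arc containing $\infty$. It is therefore bounded near every point of this arc, and $S(z)=S(\bar z)^\dagger$ extends it analytically to $4<|z|\le\infty$.

The function \eqref{W}, built from $T_*$ and $S$, is analytic for $4<|z|<\infty$ and unitary for real $z$. In $D$ it equals $\Psi(t,z)\Psi(0,z)^{-1}\in N^+(D)$. Hence it is bounded near $\infty$ in $\C^+$, and by reflection also in the lower half-plane. Its singularity at $\infty$ is removable.
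\end{proof}

Combining Propositions \ref{prop:mero} and \ref{prop:limit}, we arrive at the main result for the sG equation.

\begin{proposition}\label{prop:main1}
Let $u$ be a solution of \eqref{sG} whose boundary values satisfy one of the following conditions:
\begin{enumerate}[(a)]
\item for some $t_n\to\infty$, the translates $g(t_n+\cdot)$ converge locally uniformly to a function $g_*$ with $\eul^{\ii g_*/2}\notin\M$;
\item $h(t)-\alpha g(t)-A\sin\Omega t\to0$ as $t\to\infty$, for some $\alpha\in\R$, $A\ne0$, and $\Omega>0$.
\end{enumerate}
Then \eqref{main1} holds. In particular, it holds for every solution of Problem I or Problem II with $A\neq0$ and $\Omega>0$.
\end{proposition}

\begin{proof}
Suppose that $E_L$ is bounded for some $L$. We apply \eqref{trace} to the half-line $x\ge L$ and find that the traces of $u_t\pm u_x$ at $x=L$ are bounded in $L^2$ on unit intervals. By \eqref{transport} and $|\sin u|\le1$, the energy in $[0,L]$ is bounded too. Hence $E$ is bounded, and Proposition \ref{prop:limit} applies.

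In case (a), this contradicts Proposition \ref{prop:mero}(i).

In case (b), take $t_n=2\pi n/\Omega$. We obtain a reflectionless pair $(g_*,h_*)$ with $g_*$ bounded and
\[
h_*=\alpha g_*+A\sin\Omega t .
\]
Let $F=\eul^{\ii g_*/2}\in\M$. We claim that $g_*$ extends to an entire function.
\begin{itemize}
\item If $\alpha\ne0$, then $g_*=(h_*-A\sin\Omega t)/\alpha$ is meromorphic by Proposition \ref{prop:mero}(i). It has no poles, since a pole would be an essential singularity of $F$.
\item If $\alpha=0$, then $g_*'h_*=-2\ii A\sin(\Omega t)\,F'/F$, and all residues of this function vanish by Proposition \ref{prop:mero}(ii). Hence every zero or pole of $F$ is a zero of $\sin\Omega t$, and so is real. But $|F|=1$ on $\R$. Thus $F$ has neither zeros nor poles.
\end{itemize}
By \eqref{Hadamard}, the bounded function $g_*$ is a polynomial, hence a constant. Then Proposition \ref{prop:mero}(iii) and \eqref{Hadamard} show that $h_*$ is a polynomial. This contradicts $A\ne0$.

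Finally, Problem II falls under (b), and Problem I falls under (a) by \eqref{Hadamard}.
\end{proof}

\begin{remark}\label{rem:signals}
Condition (a) holds whenever some limit $g_*$ is entire, bounded on $\R$, and nonconstant. It also holds whenever some $g_*$ is not real analytic. It cannot be weakened to nonconstancy: the breather \eqref{breather} has bounded energy, and its trace satisfies
\[
\eul^{\ii g/2}=\frac{1+\ii\gamma\sin\Omega t}{1-\ii\gamma\sin\Omega t}\in\M
\]
with a real constant $\gamma$.
\end{remark}

\begin{remark}
For Problem I, averaging the momentum law in \eqref{cons} gives linear growth of $E$ when $A^2\Omega^2>4(1-J_0(A))$, where $J_0$ is the Bessel function. This elementary argument gives nothing for $\Omega<1$ and small $A$. Whether the growth is linear for all $A$ and $\Omega$ remains open for the sG equation.
\end{remark}

\section{The linear growth result for Problem III}\label{sec:6}

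Let $g$ be a bounded Lipschitz function on $[0,\infty)$. Denote by $\mathcal L(g)$ the set of locally uniform limits of the translates $g(\tau+\cdot)$ as $\tau\to\infty$. This set is compact and invariant under translations. For two kernels we write $\K\preceq\K'$ if $\K'-\K$ is positive semidefinite.

\begin{proposition}\label{prop:main2}
Assume that $\eul^{g_*/2}\notin\M$ for every $g_*\in\mathcal L(g)$. Then there are $c,C,t_0>0$, depending on $g$ only, such that every solution of \eqref{shG} with $u(0,t)=g(t)$ satisfies \eqref{main2}. In particular, this holds for Problem III with any $A\ne0$ and $\Omega>0$.
\end{proposition}

\begin{proof}
The last assertion follows from the first one and \eqref{Hadamard}. The upper bound in \eqref{main2} is \eqref{upper}.

If the lower bound fails, then there are solutions $u_n$ with Dirichlet value $g$, and times $t_n\to\infty$, such that their energies satisfy
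\begin{equation}\label{sublin}
E^{(n)}(0)+E^{(n)}(t_n)=o(t_n).
\end{equation}
By Remark \ref{rem:cut}, we may assume that $u_n$ vanishes for large $x$ on $[0,t_n]$. Let $h_n$ be its Neumann value, and let $m^{(n)}_\pm(t,z)$ be its functions $m_\pm$ at $x=0$.

\textbf{1.} We first pass to a limit at a random time. By \eqref{trace} and \eqref{sublin},
\[
\int_0^{t_n}h_n^2\,\dd t\le Ct_n .
\]
By \eqref{Ric-t} and its counterpart for $m_-$, we have $|\partial_tm^{(n)}_\pm|\le C_z(1+|h_n|)$. Extend $m^{(n)}_\pm$ outside $[0,t_n]$ by their end values, extend $h_n$ by zero, and put $g(t)=g(0)$ for $t<0$. Let $\tau$ be uniformly distributed on $[0,t_n]$. Then the laws of
\[
\Big(g(\tau+t),\ \int_\tau^{\tau+t}h_n,\ m^{(n)}_+(\tau+t,z),\ m^{(n)}_-(\tau+t,z)\Big)
\]
are tight for locally uniform convergence in $(t,z)\in\R\times\C^+$.

By the theorems of Prokhorov and Skorokhod, a subsequence can be realized so that it converges almost surely. By Fatou's lemma, for almost every sample the shifted functions $h_n$ have a subsequence that is bounded in $L^2(\eul^{-|t|}\dd t)$. Hence the limit has the form $(g_*,\int_0^th_*,m_+,m_-)$ with $h_*\in L^2_{loc}(\R)$. The functions $m_\pm$ solve the Riccati equations in $t$ for $(g_*,h_*)$, since these equations are affine in $h$. Also, $g_*\in\mathcal L(g)$ almost surely, since $\tau\to\infty$ in probability.

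\textbf{2.} For $z,\zeta\in\C^+$, define the positive kernels
\[
\K^{(n)}_\pm(z,\zeta)=\frac1{t_n}\int_0^{t_n}\sum_{l\ge1}\Big(m^{(n)}_\pm(t,z)\,\overline{m^{(n)}_\pm(t,\zeta)}\Big)^l\dd t .
\]
At each time,
\[
1+2\sum_{l\ge1}\big(m_\pm(z)\overline{m_\pm(\zeta)}\big)^l=\frac{\psi(\zeta)^\dagger Q_\pm\psi(z)}{\psi(\zeta)^\dagger\sigma_3\psi(z)},
\qquad
\frac1{\psi(\zeta)^\dagger\sigma_3\psi(z)}=\frac{\sum_{l\ge0}\big(m_+(z)\overline{m_+(\zeta)}\big)^l}{a_+(z)\overline{a_+(\zeta)}} .
\]
The second kernel is positive. At $x=0$ we have $Q_\mp\le C_0Q_\pm$ with $C_0=\exp\|g\|_{L^\infty}$. Since products of positive kernels are positive, we conclude that $1+2\K^{(n)}_\mp\preceq C_0(1+2\K^{(n)}_\pm)$. In particular,
\begin{equation}\label{order}
\K^{(n)}_\mp\preceq C_0\big(\K^{(n)}_\pm+1\big).
\end{equation}
On the other hand, \eqref{sumrule} and \eqref{sublin} give
\begin{equation}\label{diag}
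|z|^2\K^{(n)}_+(z,z)-\K^{(n)}_-(z,z)\to0\qquad\text{locally uniformly in }\C^+ .
\end{equation}

Let $r=2\sqrt{C_0}$ and $\mathcal O=\{z\in\C^+:|z|>r\}$. By \eqref{order}, \eqref{diag}, and the Cauchy--Schwarz inequality, the kernels $\K^{(n)}_\pm$ are locally bounded on $\mathcal O\times\mathcal O$, uniformly in $n$. Along a subsequence, they converge to positive kernels $\K_\pm$ that are analytic in $z$ and $\bar\zeta$. Such kernels are determined by their diagonal values. Hence
\begin{equation}\label{key}
z\bar\zeta\,\K_+(z,\zeta)=\K_-(z,\zeta)\preceq C_0\big(\K_+(z,\zeta)+1\big).
\end{equation}

\textbf{3.} We now use the standard realization argument for positive kernels (see \cite{AM02}). Write $\K_+(z,\zeta)=\langle\Phi(z),\Phi(\zeta)\rangle$, where $\Phi$ takes values in a Hilbert space $\mathcal H$. By \eqref{key}, the assignment $(\Phi(z),1)\mapsto z\Phi(z)$ extends to a linear operator $\mathcal H\oplus\C\to\mathcal H$ of norm at most $\sqrt{C_0}$. That is, $z\Phi(z)=B\Phi(z)+b$ with $\|B\|,\|b\|\le\sqrt{C_0}$. Therefore
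\[
\Phi(z)=\sum_{l\ge1}z^{-l}B^{l-1}b,\qquad z\in\mathcal O .
\]
Let $\nu$ be the product of the probability measure from Step 1 and the measure $\frac12\eul^{-|t|}\dd t$. Keeping only the term $l=1$ in $\K^{(n)}_+$ and passing to the limit, we get
\[
\int m_+(t,z)\,\overline{m_+(t,\zeta)}\,\dd\nu\preceq\K_+(z,\zeta).
\]
Hence $m_+(\cdot,z)$ is the image of $\Phi(z)$ under a contraction $\mathcal H\to L^2(\nu)$, and
\begin{equation}\label{series}
m_+(t,z)=\sum_{l\ge1}\mu_l(t)z^{-l},\qquad \|\mu_l\|_{L^2(\nu)}\le C_0^{l/2}.
\end{equation}
It follows that, almost surely, $\sum_l|\mu_l(t)|r^{-l}\in L^2_{loc}(\R)$. Using a countable dense set of $z$ and continuity, we see that almost surely \eqref{series} holds for almost every $t$ and all $z\in\mathcal O$. Thus $m_+(t,\cdot)$ extends analytically to $r<|z|\le\infty$ and vanishes at $\infty$.

The relations \eqref{order} and \eqref{diag} are symmetric under $z\mapsto1/z$ with $+$ and $-$ exchanged. So $m_-(t,\cdot)$ has the corresponding expansion in $|z|<1/r$. We fix a sample with all these properties. After a translation in $t$, both expansions hold at $t=0$.

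\textbf{4.} Let $T_*$, $R$, and $\tilde V$ correspond to the pair $(\ii g_*,\ii h_*)$. Put
\[
v(t,z)=\exp\Big(\int_0^t\big(\tilde V_{11}-\ii\omega+\tilde V_{12}m_+\big)\dd\tau\Big)\,R(t)\begin{pmatrix}1\\ m_+(t,z)\end{pmatrix}.
\]
By \eqref{gauge}, $\tilde V-\ii\omega\sigma_3$ is a polynomial in $1/z$ with coefficients in $L^2_{loc}$. By Step 3, $v(t,\cdot)$ is therefore analytic at $\infty$ for $t=0$ and for almost every $t$. By \eqref{Ric-t},
\[
T_*(t,z)v(0,z)=\eul^{\ii\omega t}v(t,z)
\]
for $z\in\mathcal O$, and hence for all $|z|>r$.

Let $\Psi(t,z)=\big(v(t,z),\sigma_2v(t,-z)\big)$. By \eqref{sym},
\[
T_*(t,z)\Psi(0,z)=\Psi(t,z)\eul^{\ii\omega t\sigma_3},
\]
and $\Psi(0,\infty)=R(0)(e_1,\ii e_2)$ is invertible. With $S=\Psi(0,z)\sigma_3\Psi(0,z)^{-1}$, the function \eqref{W} equals $\Psi(t,z)\Psi(0,z)^{-1}$. It is analytic at $\infty$ for almost every $t$, and hence for every $t$, because its Laurent coefficients are continuous in $t$. The same argument with $m_-$ applies at $z=0$.

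Thus $(\ii g_*,\ii h_*)$ is reflectionless. Proposition \ref{prop:mero}(i) gives $\eul^{-g_*/2}\in\M$ with $g_*\in\mathcal L(g)$. Since $\M$ is a field, this contradicts the assumption.
\end{proof}

\begin{remark}
The assumption holds for every nonconstant trigonometric polynomial and for every periodic Lipschitz function that is not real analytic. As in Remark \ref{rem:signals}, it cannot be weakened to nonconstancy. Replacing $\arctan$ and $\cosh$ in \eqref{breather} by $\operatorname{artanh}$ and $\sinh$ gives, for large $x_0$, a periodic solution of \eqref{shG} with finite energy on $x\ge0$.
\end{remark}

\appendix

\section{Basic facts from function theory}

The following weak Harnack inequality is a planar case of \cite[Theorem 8.18]{GT}.

\begin{lemma}\label{lem:harnack}
Let $X\ge0$ be superharmonic in a disc of radius $4\rho$, and let $\Delta$ be the concentric disc of radius $\rho$. Then the mean of $X^3$ over $\Delta$ is at most $C(\inf_\Delta X)^3$, with an absolute constant $C$.
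\end{lemma}

In the coordinate $1/z$, the domain $D=\{z\in\C^+:|z|>4\}$ is a half-disc, and $z=\infty$ is the midpoint of its diameter. Inner and outer functions on $D$ are defined by a conformal map onto the unit disc. The Smirnov class $N^+(D)$ is the algebra of quotients $f/f_0$, where $f,f_0\in H^\infty(D)$ and $f_0$ is outer. The next statements follow from weak-$*$ compactness and the canonical factorization, see \cite[Chapter 2]{Dur} and \cite[Chapters 5 and 6]{Hof}.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item A bounded sequence in $H^\infty(D)$ has a subsequence that converges locally uniformly, and whose boundary values converge weakly-$*$ to those of the limit.
\item Two functions in $H^\infty(D)$, not both zero, have a greatest common inner divisor. Division by an inner divisor preserves the $H^\infty$ norm. If an inner function divides $f_1f_2$ and is coprime to the inner factor of $f_1$, then it divides $f_2$.
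\item If the singular measure of an inner function has an atom at a boundary point, then the function tends to zero nontangentially at that point. If $f\in H^\infty(D)$ is continuous and nonzero on $\overline D\setminus\{\infty\}$, then its inner factor is singular and is carried by $\infty$.
\item If $f_1,f_2\in H^\infty(D)$ have no common inner factor and $f_1\phi,f_2\phi\in H^\infty(D)$, then $\phi\in N^+(D)$.
\item If $\phi\in N^+(D)$, then $\log|\phi|$ is at most the Poisson integral of its boundary values. In particular, if these values are essentially bounded on an open arc, then $\phi$ is bounded near every point of that arc.
\end{enumerate}
\end{lemma}

For (iv), assume that $f_1\not\equiv0$. The identity $f_2(f_1\phi)=f_1(f_2\phi)$ and (ii) show that the inner factor of $f_1$ divides $f_1\phi$.

\end{document}
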